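\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\UN}{\mathrm{U}(N)}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\dbl}{2\!\cdot\!\alpha}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}{Corollary}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\renewcommand{\themaincorollary}{\Alph{maincorollary}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A Vandermonde Approach to the CUE Joint Moment Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

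\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Snape's formula, in terms of Kostka numbers, for the joint moments of a CUE characteristic polynomial and its derivatives on the unit circle. The formula reduces to the evaluation of one determinant of binomial coefficients, and this is a Vandermonde determinant.

The argument needs neither shifted Schur functions nor the generalised binomial theorem. It also allows the power of the characteristic polynomial to be complex.

The companion formula involving magic squares, and the formulas for all even joint moments, then follow in a few lines each.
\end{abstract}

\section{Introduction}

This paper concerns the circular unitary ensemble (CUE), that is, the group $\UN$, $N\ge1$, with its Haar probability measure $\dd U$. Write $\ii^2=-1$, let $t_j=e^{\ii\theta_j}$ be the eigenvalues of $U\in\UN$, and put
\[
\Lambda_U(s)=\det(I-sU^\dagger),\qquad
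\Z_U(\theta)=e^{-\ii N(\theta+\pi)/2}e^{\ii\sum_j\theta_j/2}\Lambda_U(e^{\ii\theta}).
\]
For real $\theta$, the function $\Z_U(\theta)$ is real and has the same modulus as $\Lambda_U(e^{\ii\theta})$. The \emph{joint moment problem} asks for the averages of products of powers of these functions and their derivatives.

Snape \cite{Sna} recently found exact formulas for all such averages on the unit circle with even exponents. They all rest on one theorem, which expresses a basic family of moments as a sum involving Kostka numbers. Our purpose is to prove that theorem more simply.

The idea is to work with the numbers
\[
y_j=\frac1{1-t_j}
\]
in place of the eigenvalues. The ratio $\Lambda_U^{(r)}(1)/\Lambda_U(1)$ is $r!$ times an elementary symmetric polynomial in the $y_j$, so Kostka numbers appear as soon as such ratios are multiplied together. What remains is the average of one Schur polynomial in the $y_j$, and this can be computed directly.

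\subsection{Main results}

We keep the notation of \cite{Sna}. A partition $\mu$ has size $|\mu|$, length $\ell(\mu)$ and transpose $\mu'$, and $H_\mu$ is the product of its hook lengths. The symbol $\mu\vdash_n M$ means that $|\mu|=M$ and $\ell(\mu)\le n$. For a weak composition $m$, that is, a finite sequence of non-negative integers, set
\[
|m|=\sum_i m_i,\qquad m!=\prod_i m_i!,\qquad [x]_m=\prod_i\prod_{j=1}^{m_i}(x+j-i).
\]
Inequalities between weak compositions are understood part by part, and $\cup$ denotes concatenation. The Kostka number $K_{\mu\alpha}$ counts semistandard Young tableaux of shape $\mu$ and weight $\alpha$.

\begin{definition}
For a weak composition $\alpha$, let
\begin{align*}
\M_N(k;\alpha)&=\int_{\UN}|\Lambda_U(1)|^{2k}\prod_i\frac{\Lambda_U^{(\alpha_i)}(1)}{\Lambda_U(1)}\,\dd U,\\
|\Lambda|_N(k;\alpha)&=\int_{\UN}|\Lambda_U(1)|^{2k}\prod_i\left|\frac{\Lambda_U^{(\alpha_i)}(1)}{\Lambda_U(1)}\right|\dd U,\\
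|\Z|_N(k;\alpha)&=\int_{\UN}|\Z_U(0)|^{2k}\prod_i\left|\frac{\Z_U^{(\alpha_i)}(0)}{\Z_U(0)}\right|\dd U.
\end{align*}
The same symbols without the subscript $N$ denote the limits as $N\to\infty$ after division by $N^{k^2+|\alpha|}$.
\end{definition}

Reordering $\alpha$ or deleting its zero parts changes nothing, so it is enough to treat partitions. For the empty partition, Keating and Snaith \cite{KS} showed that
\begin{equation}\label{KS}
|\Lambda|_N(k;\emptyset)=\prod_{i=1}^N\frac{\Gamma(i)\Gamma(2k+i)}{\Gamma(k+i)^2},\qquad
|\Lambda|(k;\emptyset)=\frac{G(k+1)^2}{G(2k+1)}\qquad(\re k>-\tfrac12),
\end{equation}
where $G$ is the Barnes function. Our computation recovers the product formula along the way.

The main theorem is the following. For integer $k$ it is the first main theorem of \cite{Sna}.

\begin{maintheorem}\label{thmA}
Let $\alpha$ be a partition, and let $k\in\mathbb C$ satisfy $2\re k>\ell(\alpha)-1$. Then $\M_N(k;\alpha)$ converges absolutely, and
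\begin{equation}\label{eqA}
\M_N(k;\alpha)=\alpha!\,(-1)^{|\alpha|}\,|\Lambda|_N(k;\emptyset)\sum_{\mu\vdash_{\ell(\alpha)}|\alpha|}K_{\mu\alpha}\frac{[-N]_\mu[k]_\mu}{H_\mu[2k]_\mu}.
\end{equation}
If $k$ is an integer, the hypothesis reads $\ell(\alpha)\le 2k$, and the sum may instead be taken over $\mu\vdash_k|\alpha|$.
\end{maintheorem}

\begin{maincorollary}\label{corA}
Under the same hypothesis, and with the same choice of summation ranges,
\[
\M(k;\alpha)=\alpha!\,|\Lambda|(k;\emptyset)\sum_{\mu\vdash_{\ell(\alpha)}|\alpha|}K_{\mu\alpha}\frac{[k]_\mu}{H_\mu[2k]_\mu}.
\]
\end{maincorollary}

Snape's second formula involves the number $N_{\alpha,m}$ of non-negative integer matrices with row sums $\alpha$ and column sums $m$ (magic squares, in the terminology of \cite{Sna}).

\begin{maintheorem}\label{thmB}
Let $k\in\mathbb N_0$, and let $\alpha$ be a partition with $\ell(\alpha)\le2k$. Then
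\[
\M_N(k;\alpha)=\alpha!\,(-1)^{|\alpha|}\,|\Lambda|_N(k;\emptyset)\sum_{\substack{m\in\mathbb N_0^k\\|m|=|\alpha|}}N_{\alpha,m}\frac{[-N]_m}{[2k]_m}\,\frac{\prod_{1\le i<j\le k}(m_i-m_j+j-i)}{\prod_{i=1}^k(k-i)!}.
\]
\end{maintheorem}

\begin{maincorollary}\label{corB}
Under the same hypothesis,
\[
\M(k;\alpha)=\alpha!\sum_{\substack{m\in\mathbb N_0^k\\|m|=|\alpha|}}N_{\alpha,m}\frac{\prod_{1\le i<j\le k}(m_i-m_j+j-i)}{\prod_{i=1}^k(m_i+2k-i)!}.
\]
\end{maincorollary}

The even moments are linear combinations of the $\M_N$. Write $\dbl=\alpha\cup\alpha$ and $(x)_n=x(x-1)\cdots(x-n+1)$. Binomial coefficients and Stirling numbers of the second kind with vector arguments are products over the parts. For integer $k$, the next two statements are equivalent to Theorems 1.1 and 1.2 of \cite{Sna}.

\begin{theorem}\label{thmL}
Let $\alpha$ be a partition, and suppose that $2\re k>2\ell(\alpha)-1$. Then
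\begin{align*}
|\Lambda|_N(k;\dbl)&=\sum_{\beta\le\alpha}(-1)^{|\beta|}\binom\alpha\beta\prod_i(N-\beta_i)_{\alpha_i-\beta_i}\;\M_N(k;\alpha\cup\beta),\\
|\Lambda|(k;\dbl)&=\sum_{\beta\le\alpha}(-1)^{|\beta|}\binom\alpha\beta\M(k;\alpha\cup\beta).
\end{align*}
\end{theorem}

\begin{theorem}\label{thmZ}
Under the same hypothesis,
\begin{align*}
|\Z|_N(k;\dbl)&=(-1)^{|\alpha|}\sum_{\gamma\le\beta\le2\cdot\alpha}\left(-\frac N2\right)^{2|\alpha|-|\beta|}\binom{\dbl}\beta{\beta\brace\gamma}\M_N(k;\gamma),\\
|\Z|(k;\dbl)&=(-1)^{|\alpha|}\sum_{\beta\le2\cdot\alpha}\left(-\frac12\right)^{2|\alpha|-|\beta|}\binom{\dbl}\beta\M(k;\beta).
\end{align*}
\end{theorem}

\subsection{History of the problem}

Joint moments go back to the thesis of Hughes \cite{Hug}, where they model moments of the Riemann zeta function. For the first derivative, Conrey, Rubinstein and Snaith \cite{CRS} obtained asymptotic formulas from contour integrals. Dehaye \cite{De1,De2} obtained sums over partitions, including the case $\alpha=(1,\dots,1)$ of Theorem \ref{thmA}. Winn \cite{Win} recast the problem in terms of the Cauchy ensemble, and Forrester \cite{For} extended Winn's method to the circular $\beta$-ensemble.

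For higher derivatives, Keating and Wei \cite{KW} gave asymptotic formulas involving two orders of differentiation. Assiotis, Gunes, Keating and Wei \cite{AGKW} proved convergence for all positive real exponents. For real $k$ and integer powers of the derivatives, they also expressed the limit as a finite combination of averages of elementary symmetric polynomials in the Cauchy ensemble. Kostka numbers enter the work of Grover, Mezzadri and Simm \cite{GMS} and of Akemann, Angermann, Kieburg and Padellaro \cite{AAKP}, as coefficients in sums of determinants. The formulas treated here are those of Snape \cite{Sna}.

\subsection{Comparison with earlier arguments}

The proof of Theorem \ref{thmA} in \cite{Sna} develops Dehaye's method and has three stages.
\begin{itemize}
\item[\textit{i})] The argument of Bump and Gamburd \cite{BG} identifies $\M_N(k;\alpha)$ with a derivative of a rectangular Schur polynomial in $2k$ variables.
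\item[\textit{ii})] The binomial theorem of Okounkov and Olshanski \cite{OO} expands this derivative in shifted Schur functions.
\item[\textit{iii})] The shifted Schur functions are evaluated using their stability and Dehaye's formula for their values on rectangles.
\end{itemize}
The last two stages quote the results that produce the coefficients in \eqref{eqA}. We replace all three stages by the determinant evaluation in Proposition \ref{key}, which is proved in full. Since $2k$ is never used as a number of variables, it need not be an integer.

The ingredients of our proof have precedents. We have $2y_j=1+\ii\cot(\theta_j/2)$, and Forrester \cite{For} used these variables, up to conjugation, for the first derivative. Proposition \ref{key} is not a new evaluation: it is the Schur case of Kadell's integral \cite{Kad}, continued from the Jacobi weight to the Cauchy weight as in \cite{For,FR}. We use neither Kadell's theorem nor that continuation. Reducing a Schur average to a determinant is a classical technique \cite{Hua}; see \cite{GT} for the same weight on the circle, and \cite{ST} for expansions of averaged characteristic polynomials in Schur averages. The contribution of this paper is the observation that this one elementary computation gives Snape's theorem for every $\alpha$. We have not found the statement for non-integer $k$ and general $\alpha$ in the literature.

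\subsection{Symmetric polynomials and the unitary group}

We list the textbook facts that will be used. Let $e_r$, $h_r$ and $s_\lambda$ be the elementary, complete homogeneous and Schur polynomials in $n$ variables. Put $e_\alpha=\prod_ie_{\alpha_i}$ and $h_\alpha=\prod_ih_{\alpha_i}$. If $\ell(\lambda)>n$ then $s_\lambda=0$, and otherwise
\begin{equation}\label{bialt}
s_\lambda(x_1,\dots,x_n)=\frac{\det\big(x_j^{\lambda_i+n-i}\big)}{\det\big(x_j^{n-i}\big)},\qquad
s_\lambda(1^n)=\prod_{1\le i<j\le n}\frac{\lambda_i-\lambda_j+j-i}{j-i}.
\end{equation}
For every $\lambda$, the hook-content formula states that
\begin{equation}\label{hook}
s_\lambda(1^n)=\frac{[n]_\lambda}{H_\lambda}.
\end{equation}
Iterating the Pieri rules gives
\begin{equation}\label{pieri}
h_\alpha=\sum_{\mu\vdash|\alpha|}K_{\mu\alpha}s_\mu,\qquad e_\alpha=\sum_{\mu\vdash|\alpha|}K_{\mu\alpha}s_{\mu'}.
\end{equation}
All of these are in \cite[Chapter I, \S\S3, 5, 6]{Mac}. Note that $K_{\mu\alpha}=0$ if $\ell(\mu)>\ell(\alpha)$, since the first column of a tableau has distinct entries.

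By Weyl's integration formula, the eigenvalues of $U$ have density $\frac1{N!}\prod_{i<j}|t_i-t_j|^2$ with respect to $\prod_j\frac{\dd\theta_j}{2\pi}$. Andr\'eief's identity, obtained by expanding both determinants, states that
\begin{equation}\label{andreief}
\frac1{N!}\int_{[0,2\pi]^N}\det\big(f_i(\theta_j)\big)\det\big(g_i(\theta_j)\big)\prod_j\frac{\dd\theta_j}{2\pi}=\det\left(\int_0^{2\pi}f_ig_j\,\frac{\dd\theta}{2\pi}\right)
\end{equation}
whenever each product $f_ig_j$ is integrable. The left side then converges absolutely.

Finally, put $u=1-e^{\ii\theta}$ and $\binom pq=\frac{\Gamma(p+1)}{\Gamma(q+1)\Gamma(p-q+1)}$. With principal branches,
\begin{equation}\label{beta}
\int_0^{2\pi}u^a\,\bar u^{\,b}\,\frac{\dd\theta}{2\pi}=\binom{a+b}{b}\qquad(\re(a+b)>-1).
\end{equation}
For integer $k$ we need this only when $b$ and $a+b$ are non-negative integers. It is then the ordinary binomial theorem, because the integrand equals $(-e^{\ii\theta})^{-b}(1-e^{\ii\theta})^{a+b}$. The general case is Cauchy's beta integral \cite[(5.12.5)]{DLMF}, after writing $u=2e^{\ii\phi}\cos\phi$ with $\phi=(\theta-\pi)/2$.

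\section{Kostka numbers from a Vandermonde determinant}

In this section we prove Theorem \ref{thmA}, and then deduce Theorems \ref{thmL} and \ref{thmZ}. Almost surely no eigenvalue equals $1$, so we may put
\[
u_j=1-t_j,\qquad y=(u_1^{-1},\dots,u_N^{-1}),\qquad R_r=\frac{\Lambda_U^{(r)}(1)}{\Lambda_U(1)}.
\]
Then $|\Lambda_U(1)|=\prod_j|u_j|$, and
\begin{equation}\label{gen}
\frac{\Lambda_U(1+x)}{\Lambda_U(1)}=\prod_{j=1}^N\frac{t_j-1-x}{t_j-1}=\prod_{j=1}^N(1+xy_j),\qquad\text{so}\qquad R_r=r!\,e_r(y).
\end{equation}

\subsection{Evaluating $\M_N(k;\alpha)$}

\begin{proposition}\label{key}
Let $\nu$ be a partition, and suppose that $2\re k>\nu_1-1$. Then the following integral converges absolutely, and
\[
I_\nu:=\int_{\UN}|\Lambda_U(1)|^{2k}s_\nu(y)\,\dd U=|\Lambda|_N(k;\emptyset)\,s_\nu(1^N)\,\frac{[k]_{\nu'}}{[2k]_{\nu'}}.
\]
\end{proposition}

\begin{proof}
The hypothesis gives $[2k]_{\nu'}\ne0$. Both sides vanish if $\ell(\nu)>N$, so assume that $\ell(\nu)\le N$. The Vandermonde determinant and \eqref{bialt} give
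\[
\prod_{i<j}|t_i-t_j|^2=\det\big(u_j^{i-1}\big)\det\big(\bar u_j^{\,i-1}\big),\qquad
s_\nu(y)=\frac{\det\big(u_j^{i-1-\nu_i}\big)}{\det\big(u_j^{i-1}\big)}.
\]
Set $p_i=2k+i-1-\nu_i$, so that $\re p_i>-1$. By Weyl's formula, \eqref{andreief} and \eqref{beta}, the integral converges absolutely and
\[
I_\nu=\det_{N\times N}\left(\int_0^{2\pi}u^{k+i-1-\nu_i}\,\bar u^{\,k+j-1}\,\frac{\dd\theta}{2\pi}\right)=\det_{N\times N}\left[\binom{p_i+j-1}{k+j-1}\right].
\]
Now
\[
\binom{p+j-1}{k+j-1}=\binom pk\,\frac{(p+1)\cdots(p+j-1)}{(k+1)\cdots(k+j-1)},
\]
and the numerator of the fraction is a monic polynomial in $p$ of degree $j-1$. After common factors are removed from the rows and columns, we are therefore left with the Vandermonde determinant of $p_1,\dots,p_N$:
\begin{equation}\label{product}
I_\nu=\prod_{j=1}^N\frac{\Gamma(k+1)}{\Gamma(k+j)}\;\prod_{i=1}^N\binom{p_i}k\;\prod_{i<j}(\nu_i-\nu_j+j-i).
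\end{equation}
For $\nu=\emptyset$ this is the product in \eqref{KS}, which is non-zero. Divide \eqref{product} by that case. The last product becomes $s_\nu(1^N)$, by \eqref{bialt}. For the middle product, repeated use of $\binom{p-1}k=\frac{p-k}p\binom pk$ gives
\[
\prod_{i=1}^N\binom{2k+i-1-\nu_i}k\Big/\binom{2k+i-1}k=\prod_{i=1}^N\prod_{j=1}^{\nu_i}\frac{k+i-j}{2k+i-j}=\frac{[k]_{\nu'}}{[2k]_{\nu'}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By \eqref{gen} and \eqref{pieri},
\[
\prod_iR_{\alpha_i}=\alpha!\,e_\alpha(y)=\alpha!\sum_{\mu\vdash_{\ell(\alpha)}|\alpha|}K_{\mu\alpha}\,s_{\mu'}(y).
\]
Since $\mu_1'=\ell(\mu)\le\ell(\alpha)$, Proposition \ref{key} applies to each term with $\nu=\mu'$. By \eqref{hook}, we have $s_{\mu'}(1^N)=(-1)^{|\mu|}[-N]_\mu/H_\mu$. This proves \eqref{eqA}.

If $k$ is an integer, then $[k]_\mu=0$ for $\ell(\mu)>k$, while $K_{\mu\alpha}=0$ for $\ell(\mu)>\ell(\alpha)$. The two ranges of summation therefore give the same sum.
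\end{proof}

\begin{proof}[Proof of Corollary \ref{corA}]
The sum in \eqref{eqA} is finite, and $(-1)^{|\mu|}[-N]_\mu\sim N^{|\mu|}$. Now use \eqref{KS}.
\end{proof}

\subsection{Passing to the even moments}

As in \cite{De1,Sna}, we express the remaining ratios linearly in the $R_l$. Both relations can be read off from \eqref{gen}. Every moment $\M_N$ that arises has at most $2\ell(\alpha)$ non-zero parts, so Theorem \ref{thmA} and Corollary \ref{corA} apply to it.

\begin{proof}[Proof of Theorem \ref{thmL}]
Since $|t_j|=1$, we have $\bar y_j=1-y_j$. Hence
\begin{equation}\label{conj}
\sum_r\overline{R_r}\,\frac{x^r}{r!}=\prod_j(1+x-xy_j)=\sum_l(1+x)^{N-l}\frac{(-x)^l}{l!}R_l.
\end{equation}
Comparing coefficients gives $\overline{R_r}=\sum_{l\le r}(-1)^l\binom rl(N-l)_{r-l}R_l$. Substitute this into $\prod_iR_{\alpha_i}\overline{R_{\alpha_i}}$ and integrate against $|\Lambda_U(1)|^{2k}$. The limit follows from $(N-l)_{r-l}\sim N^{r-l}$.
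\end{proof}

\begin{remark}
The Lah numbers satisfy $\frac1{l!}\big(\frac{-x}{1+x}\big)^l=\sum_j(-1)^jL(j,l)\frac{x^j}{j!}$. Inserting this into \eqref{conj} shows that
\[
(-1)^l\binom rl(N-l)_{r-l}=\sum_{j=l}^r(-1)^j\binom rj(N)_{r-j}L(j,l).
\]
This converts Theorem \ref{thmL} into the double sum stated in \cite{Sna}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thmZ}]
Taking $x=e^{\ii\theta}-1$ in \eqref{gen} gives
\[
\frac{\Z_U(\theta)}{\Z_U(0)}=e^{-\ii N\theta/2}\sum_l\frac{(e^{\ii\theta}-1)^l}{l!}R_l.
\]
Since $(e^z-1)^l/l!=\sum_j{j\brace l}z^j/j!$, it follows that
\[
\frac{\Z_U^{(r)}(0)}{\Z_U(0)}=\ii^r\sum_{l\le j\le r}\binom rj\left(-\frac N2\right)^{r-j}{j\brace l}R_l.
\]
The left side is real, so its square equals its squared modulus. Multiply over the parts of $\dbl$ and integrate. After division by $N^{k^2+2|\alpha|}$, the term indexed by $(\beta,\gamma)$ is $O(N^{|\gamma|-|\beta|})$, so only $\gamma=\beta$ contributes to the limit.
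\end{proof}

\section{Antisymmetrisation and magic squares}

Theorem \ref{thmB} is trivial for $k=0$, so let $k$ be a positive integer, and put $\delta=(k-1,\dots,1,0)$. The following lemma is Snape's duality between Kostka numbers and magic squares. In \cite{Sna} it is proved using the Jacobi--Trudi identity and a sorting bijection. The standard device of antisymmetrising a polynomial gives it directly.

\begin{lemma}\label{dual}
Suppose that $\Phi:\mathbb N_0^k\to\mathbb C$ changes sign whenever two of its arguments are exchanged. Then
\[
\sum_{\mu\vdash_k|\alpha|}K_{\mu\alpha}\,\Phi(\mu+\delta)=\sum_{\substack{m\in\mathbb N_0^k\\|m|=|\alpha|}}N_{\alpha,m}\,\Phi(m+\delta).
\]
\end{lemma}

\begin{proof}
On $\mathbb C[x_1,\dots,x_k]$, let $\mathcal A=\sum_{\sigma\in S_k}\sgn(\sigma)\,\sigma$, and define a linear functional by $\mathcal L(x^n)=\Phi(n)$. The hypothesis gives $\mathcal L\circ\mathcal A=k!\,\mathcal L$. By \eqref{pieri} and \eqref{bialt},
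\[
\mathcal A(x^\delta h_\alpha)=h_\alpha\,\mathcal A(x^\delta)=\sum_{\mu\vdash_k|\alpha|}K_{\mu\alpha}\,\mathcal A(x^{\mu+\delta}).
\]
Apply $\mathcal L/k!$ to both ends. The result follows because $h_\alpha=\sum_mN_{\alpha,m}x^m$: choosing a monomial from each factor $h_{\alpha_i}$ amounts to choosing row $i$ of the matrix.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Take
\[
\Phi(n)=\prod_{1\le i<j\le k}(n_i-n_j)\;\prod_{i=1}^k\prod_{r=1}^{n_i}\frac{r-k-N}{r+k}.
\]
This function satisfies the hypothesis of Lemma \ref{dual}, and $\Phi(\delta)\ne0$. For every $m\in\mathbb N_0^k$,
\[
\frac{\Phi(m+\delta)}{\Phi(\delta)}=\frac{[-N]_m}{[2k]_m}\,\frac{\prod_{i<j}(m_i-m_j+j-i)}{\prod_i(k-i)!}.
\]
When $m$ is a partition $\mu$, the last fraction equals $s_\mu(1^k)=[k]_\mu/H_\mu$, by \eqref{bialt} and \eqref{hook}. Thus Lemma \ref{dual} turns the sum over $\mu\vdash_k|\alpha|$ in Theorem \ref{thmA} into the sum in Theorem \ref{thmB}.
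\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
For integer $k$, the product in \eqref{KS} can be rearranged as
\[
|\Lambda|_N(k;\emptyset)=\prod_{i=1}^k\frac{(k-i)!\,(N+2k-i)!}{(2k-i)!\,(N+k-i)!}\sim N^{k^2}\prod_{i=1}^k\frac{(k-i)!}{(2k-i)!}.
\]
Insert this into Theorem \ref{thmB}, together with $(-1)^{|m|}[-N]_m\sim N^{|m|}$ and
\[
[2k]_m=\prod_{i=1}^k\frac{(m_i+2k-i)!}{(2k-i)!}.\qedhere
\]
\end{proof}

\end{document}
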